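\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\veps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hg}{\hat\gamma}

\title{Analytic bootstrap bounds for hypercubic and\\
hypertetrahedral theories near four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The numerical bootstrap with cubic symmetry has a kink whose spectrum matches
no known fixed point, and which has been conjectured to describe a new,
``Platonic'' conformal field theory. In this paper bounds on the same operator
are derived analytically in $d=4-\veps$. The only assumption besides crossing
symmetry and unitarity is that correlators of $\phi_i$ and $\Box\phi_i/\veps$
stay finite as $\veps\to0$. For every $N\ge3$ the hypercubic bound has a kink,
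where it is saturated through order $\veps^2$ by decoupled Ising models. No
solution that saturates it can show the Platonic splitting of scaling
dimensions at this order, whatever its field content. The hypertetrahedral
bound has a kink at the stable fixed point for $N\ge9$, while for $N=6,7,8$
the fixed points exist but lie below the bound.
\end{abstract}

\section{Introduction}
Kinks in the bounds of the numerical conformal bootstrap~\cite{RRTV} have been
a reliable guide to conformal field theories (CFTs). They locate the Ising and
$O(N)$ models in three dimensions~\cite{Ising,ON}, and they follow the
Wilson--Fisher fixed point as $d$ approaches four~\cite{frac}. Not every kink
comes with a known theory, however. In this work we study analytically the
kinks that appear when $N$ scalars $\phi_i$ transform under the hypercubic or
the hypertetrahedral group.

We are motivated by two findings of Stergiou~\cite{S}. First, the $N=3$ cubic
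bound on the dimension $\Delta_V$ of the operator $\phi_1^2-\phi_2^2$ has a
kink close to the Ising point $(\Delta_\sigma,\Delta_\epsilon)$. The solution
at the kink, called $C_3^b$, has a singlet with $\Delta_S<\Delta_V$. It was
concluded that $C_3^b$ is neither the decoupled Ising theory nor, most likely,
the usual cubic fixed point. Since the kink persists in $d=3.8$, it was also
suggested that $C_3^b$ may have an $\veps$ expansion of its own. Second, the
hypertetrahedral bound has a kink only for sufficiently large $N$, as was also
seen in~\cite{RS}. This was taken in~\cite{S} as evidence for a non-conformal
window.

Mixed-correlator studies later found islands around $C_3^b$ and named it the
Platonic CFT~\cite{KS1,KS2}. No Lagrangian was found for it, and the island
of~\cite{KS2} also contains the decoupled Ising theory. More recent
work~\cite{O3,KS3,fuzzy} concerns the usual cubic fixed point. To our
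knowledge the nature of $C_3^b$ has remained open, even near four dimensions.

Several analytic tools are available in $d=4-\veps$. Rychkov and Tan~\cite{RT}
obtained leading anomalous dimensions by requiring that correlators have a
finite limit as $\veps\to0$, and our assumption is modelled on theirs. Acting
with Laplacians on two- and three-point functions gives leading anomalous
dimensions~\cite{Nii,GK} and the one-loop fixed-point equation of a general
scalar theory~\cite{CSVZ}. The Mellin and large-spin
methods~\cite{GKSS,DKS,AHL,HKS} reach higher orders, but they start from a
prescribed operator content and produce solutions rather than bounds. Closest
to our aim are the bounds of~\cite{RySt} and especially of Hogervorst and
Toldo~\cite{HT}, who constrain couplings and averaged anomalous dimensions of
scalar Lagrangians at one loop and find the $O(N)$ model at a corner of the
allowed region. Averages weighted by OPE coefficients have been bounded
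numerically in~\cite{CPR}.

Here we derive sum rules for such weighted averages from the four-point
function of $\phi_i$ alone. They hold at two-loop accuracy, require no
Lagrangian, and allow any number of operators. For hypercubic symmetry and
$N\ge3$ they give
\begin{equation}
\Delta_V\le 2\Delta_\phi+\frac{d-4\Delta_\phi}{d-1}+o(\veps^2)\,.
\label{main}
\end{equation}
At $\Delta_\phi=\Delta_\sigma$ the right-hand side is the two-loop value of
$\Delta_\epsilon$, so the bound is optimal there. We show that this point is a
kink, and that a solution saturating \eqref{main} with a single relevant
singlet has $\Delta_S=\Delta_V$ through order $\veps^2$. The disagreement
found in~\cite{S} between $C_3^b$ and one particular perturbative fixed point
thus extends to all of them, including those with additional fields. For
hypertetrahedral symmetry we obtain an optimal bound with a kink for $N\ge9$.
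This threshold is unrelated to the existence of fixed points. Our results are
asymptotic in $\veps$, and they do not decide whether the Platonic CFT exists
in $d=3$.

The paper is organized as follows. In section~\ref{cubic} we state our
assumption and the sum rules, and specialize them to hypercubic symmetry. In
section~\ref{cubicbounds} we obtain the hypercubic bounds and analyze the
solutions that saturate them. Sections~\ref{tetra} and~\ref{tetrabounds} treat
the hypertetrahedral case, and section~\ref{conc} contains our conclusions.
The sum rules are derived in an appendix.

\section{Hypercubic symmetry}\label{cubic}
Let $\phi_i$ be unit-normalized scalar primaries of dimension
$\Delta_\phi=\frac12(d-2)+\gamma_\phi$ in $d=4-\veps$. Their four-point
function is
\begin{equation}
\cG_{ijkl}=\langle\phi_i(x_1)\phi_j(x_2)\phi_k(x_3)\phi_l(x_4)\rangle
=\frac{\delta_{ij}\delta_{kl}+\sum_\cO\lambda_{ij\cO}\lambda_{lk\cO}\,
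g_{\Delta,\ell}(u,v)}{(x_{12}^2x_{34}^2)^{\Delta_\phi}}\,,
\end{equation}
where $u=x_{12}^2x_{34}^2/x_{13}^2x_{24}^2=z\bar z$ and
$v=x_{14}^2x_{23}^2/x_{13}^2x_{24}^2=(1-z)(1-\bar z)$. The blocks are positive
for $0<z=\bar z<1$, and $g_{\Delta,0}\simeq u^{\Delta/2}$ in the OPE limit. By
a solution we mean the same as in the numerical bootstrap: the expansion
converges, the $\lambda$'s are real, the unitarity bounds hold, and $\cG$ is
invariant under permutations of the four operators. For non-integer $d$ we
view $\cG$ as a function of the $x_{ab}^2$, and the Laplacian $\Box_a$ as a
differential operator in these variables with $d$ as a parameter.

We call a family of solutions with fixed $N$ and $\veps\to0^+$ \emph{regular}
if
\begin{equation}
\gamma_\phi=O(\veps^2)\,,\qquad
\Box_{a_1}\!\cdots\Box_{a_n}\cG=O(\veps^n)\,,\qquad n=0,\ldots,4\,,
\label{reg}
\end{equation}
for distinct $a_1,\ldots,a_n$. The estimates are to hold, together with
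derivatives, uniformly on compact sets of non-coincident points. They say that
the two- and four-point functions of $\phi$ and $\Box\phi/\veps$ do not
diverge. We consider only regular families. No gaps are imposed, and no power
series in $\veps$ is assumed.

Any perturbative fixed point at which $\phi_i$ is an elementary field with
$\gamma_\phi=O(\veps^2)$ is regular, whatever other fields it contains. Indeed,
the leading contributions to $\gamma_\phi$ are sums of squares of the couplings
of $\phi_i$. These couplings are then $O(\veps)$, and the equation of motion
gives \eqref{reg}.\footnote{As in~\cite{frac,S}, we disregard the
negative-norm states that occur at high dimension for non-integer
$d$~\cite{HRvR}. In perturbation theory operators of twist above four
contribute to $\cG$ at order $\veps^4$, and terms of that size do not affect
our derivation, whatever their sign.}

We call a scalar in $\phi_i\times\phi_j$ light if $|\Delta-2|<\frac12$. With
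$\gamma=\Delta-2\Delta_\phi$ we define the moments
\begin{equation}
m^{(n)}_{ij,kl}=\tfrac12\sum_{\text{light}}
\lambda_{ij\cO}\lambda_{kl\cO}\,(1+\gamma)\,\gamma^n\,.
\end{equation}
In the appendix we show that $m^{(n)}=O(\veps^n)$ for $n\le4$, and that for any
global symmetry
\begin{align}
m^{(0)}_{ij,kl}&=\tfrac12(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})
+o(\veps)\,,\label{sr0}\\
(d-4\Delta_\phi)\,m^{(1)}_{ij,kl}&=m^{(2)}_{ij,kl}
+(1-\tfrac12\veps)\big(m^{(2)}_{ik,jl}+m^{(2)}_{il,jk}\big)+o(\veps^3)\,,
\label{sr1}\\
12\gamma_\phi&\ge\frac1N\sum_{i,k}m^{(2)}_{ik,ik}+o(\veps^2)\,.\label{sr2}
\end{align}
For a scalar Lagrangian the leading part of \eqref{sr1} is the one-loop
fixed-point equation. Equation \eqref{sr2} expresses the unitarity bound for
spin-two singlets.

Under the hypercubic group $C_N=\cS_N\ltimes\mathbb{Z}_2^{\,N}$ a symmetric
matrix splits into its trace $S$, its traceless diagonal part $V$, and its
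off-diagonal part $Y$. The last two have dimensions
\begin{equation}
d_V=N-1\,,\qquad d_Y=\tfrac12N(N-1)\,.\label{dimC}
\end{equation}
Each $m^{(n)}$ acts on the representation $R$ as a number $m^{(n)}_R$. We write
\begin{equation}
\langle\gamma^n\rangle_R=m^{(n)}_R/m^{(0)}_R\,,\qquad
\mu_R=\langle\gamma\rangle_R\,.
\end{equation}
By \eqref{sr0} we have $m^{(0)}_R=1+o(\veps)$, so every sector contains light
scalars. The averages have positive weights, and hence the lowest scalar in
sector $R$ obeys
\begin{equation}
\Delta_R\le2\Delta_\phi+\mu_R\,.\label{gap}
\end{equation}

The invariant tensors with the symmetries of $m^{(n)}$ form a three-dimensional
space. It is spanned by two totally symmetric tensors and by
\begin{equation}
W_{ij,kl}=\delta_{ij}\delta_{kl}
-\tfrac12(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})\,,\qquad
W_{ik,jl}+W_{il,jk}=-W_{ij,kl}\,.
\end{equation}
The eigenvalues of $W$ on $S,V,Y$ are $N-1,-1,-1$. Its full contraction with a
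totally symmetric tensor vanishes, and with itself it is $\frac32N(N-1)$.
Setting $m^{(2)}=Z+wW$ with $Z$ totally symmetric, \eqref{sr1} becomes
\begin{equation}
(d-4\Delta_\phi)\,m^{(1)}=(3-\veps)Z+\tfrac12\veps\,wW+o(\veps^3)\,.
\label{proj}
\end{equation}
Therefore $m^{(2)}=a\,m^{(1)}+tW+o(\veps^3)$, where $t=(1+O(\veps))w$ is of
order $\veps^2$ and
\begin{equation}
a=\frac{d-4\Delta_\phi}{d-1}
=\tfrac13\veps+\tfrac19\veps^2-\tfrac43\gamma_\phi+O(\veps^3)\,.
\end{equation}
In components, up to $o(\veps^3)$,
\begin{equation}
\langle\gamma^2\rangle_S=a\mu_S+(N-1)t\,,\qquad
\langle\gamma^2\rangle_V=a\mu_V-t\,,\qquad
\langle\gamma^2\rangle_Y=a\mu_Y-t\,.\label{second}
\end{equation}
Contracting \eqref{proj} with $W$ gives
\begin{equation}
(N-1)\mu_S=d_V\mu_V+d_Y\mu_Y+\tfrac34N(N-1)\,t+o(\veps^2)\,.\label{linear}
\end{equation}
The sum in \eqref{sr2} is $m^{(2)}_S+d_Vm^{(2)}_V+d_Ym^{(2)}_Y$. Using
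\eqref{second}, \eqref{linear} and $d_V+d_Y=\frac12(N-1)(N+2)$ we find
\begin{equation}
12\gamma_\phi\ge X+o(\veps^2)\,,\qquad X=a\mu_S-\tfrac12(N-1)\,t\,.
\label{spin2}
\end{equation}

As a check, suppose that $V$ and $Y$ each contain one light scalar, with
$\mu_V\ne\mu_Y$ at order $\veps$. Then \eqref{second} implies $\mu_V+\mu_Y=a$.
At the hypercubic fixed point $\gamma_\phi=(N-1)(N+2)\veps^2/108N^2$, and so
\begin{equation}
\Delta_V+\Delta_Y=4-\tfrac53\veps+\frac{11N^2+2N-4}{81N^2}\,\veps^2
+o(\veps^2)\,.
\end{equation}
This agrees with the two-loop results of~\cite{DKS} quoted in~\cite{S}.

\section{Bounds in hypercubic theories}\label{cubicbounds}
\subsection{Operator dimension bounds}
We measure the distance from the decoupled Ising spectrum by three non-negative
quantities. By \eqref{second} they are, up to $o(\veps^3)$,
\begin{equation}
\begin{aligned}
D_S&=\langle(\gamma-a)^2\rangle_S=a(a-\mu_S)+(N-1)t\,,\\
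D_V&=\langle(\gamma-a)^2\rangle_V=a(a-\mu_V)-t\,,\\
D_Y&=\langle\gamma^2\rangle_Y=a\mu_Y-t\,.
\end{aligned}\label{Ds}
\end{equation}
With \eqref{dimC}, equation \eqref{linear} reads
$\mu_S=\mu_V+\frac12N\mu_Y+\frac34Nt+o(\veps^2)$. Let
\begin{equation}
\eta=a-\mu_V\,,\qquad \omega=N-2-\tfrac12N\veps\,.
\end{equation}
Then $2D_S+ND_Y=2a\eta+\omega t+o(\veps^3)$. Adding $\omega D_V$ eliminates
$t$ and leaves
\begin{equation}
(\omega+2)\,a\,\eta=2D_S+ND_Y+\omega D_V+o(\veps^3)\,.\label{sos}
\end{equation}
For $N\ge3$ and small $\veps$ all coefficients are positive, so
$\eta\ge o(\veps^2)$. With \eqref{gap} we arrive at
\begin{equation}
\Delta_V\le\Delta_*+o(\veps^2)\,,\qquad\Delta_*=2\Delta_\phi+a\,,
\label{boundV}
\end{equation}
which is \eqref{main}. At the Ising value $\gamma_\phi=\veps^2/108$ we get
\begin{equation}
\Delta_*=2-\tfrac23\veps+\tfrac{19}{162}\veps^2+O(\veps^3)\,.
\end{equation}
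This is the two-loop value of $\Delta_\epsilon$, so $N$ decoupled Ising models
saturate the bound.

For $\Delta_\phi<\Delta_\sigma$ there is a much stronger bound. Here and in the
next subsection we use the following consequences of \eqref{Ds} and
\eqref{sos}, valid up to $o(\veps^3)$:
\begin{equation}
\begin{gathered}
t=a\eta-D_V\,,\qquad a\mu_S=a^2+(N-1)t-D_S\,,\\
(N-1)D_V+2D_S\le(N-1)\,\frac{\omega+2}{\omega}\,a\eta\,.
\end{gathered}\label{aux}
\end{equation}
They give
\begin{equation}
X=a^2+\tfrac12(N-1)(a\eta-D_V)-D_S\ge a^2-\frac{N-1}{\omega}\,a\eta\,.
\end{equation}
Now \eqref{spin2} is a lower bound on $\eta$. Since
$a^2-12\gamma_\phi=12(\Delta_\sigma-\Delta_\phi)+O(\veps^3)$, it combines with
\eqref{boundV} into
\begin{equation}
\Delta_V\le\Delta_\epsilon-\frac{36}{\veps}\,\frac{N-2}{N-1}\,
\max(\Delta_\sigma-\Delta_\phi,0)+o(\veps)\,.\label{wedge}
\end{equation}
In the variables $\gamma_\phi/\veps^2$ and $(\Delta_V-d+2)/\veps$ the allowed
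region therefore lies in a wedge whose apex is the decoupled Ising theory. This
is the kink.

For a single field $W$ vanishes and $\langle\gamma^2\rangle=a\mu+o(\veps^3)$.
The same reasoning gives $\mu\le a+o(\veps^2)$ and
$\mu\le36\gamma_\phi/\veps+o(\veps)$, which is the analytic counterpart of the
Ising kink of~\cite{frac}.

\subsection{Analysis of the spectrum of the boundary solution}
The identity \eqref{sos} also controls the other sectors. From \eqref{Ds} and
\eqref{aux}, up to $o(\veps^3)$,
\begin{equation}
a(\mu_V-\mu_S)=(N-1)D_V+D_S-Na\eta\,,\qquad
a\mu_Y=a\eta+D_Y-D_V\,.
\end{equation}
Bounding the $D_R$ with \eqref{sos} we obtain, up to $o(\veps^2)$,
\begin{equation}
-N\eta\le\mu_V-\mu_S\le\frac{N(1+\frac12\veps)}{\omega}\,\eta\,,\qquad
-\frac2\omega\,\eta\le\mu_Y\le2\eta\,,\qquad
0\le\eta\le\Delta_*-\Delta_V\,.\label{stab}
\end{equation}
A family that saturates \eqref{boundV} has $\eta=o(\veps^2)$, and consequently
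\begin{equation}
\mu_S=a+o(\veps^2)\,,\quad \mu_V=a+o(\veps^2)\,,\quad
\mu_Y=o(\veps^2)\,,\quad D_{S},D_V,D_Y=o(\veps^3)\,.\label{rigid}
\end{equation}
These are the relations of a decoupled theory.

In $C_3^b$ the second scalar singlet is irrelevant~\cite{S}, so there is only
one light singlet. For any family with this property
$\Delta_S=2\Delta_\phi+\mu_S$, and \eqref{stab} gives
\begin{equation}
\Delta_V-\Delta_S\le\frac{N(1+\frac12\veps)}{\omega}\,(\Delta_*-\Delta_V)
+o(\veps^2)\,.\label{split}
\end{equation}
The singlet can drop below $\Delta_V$ only if $\Delta_V$ drops below the bound
by a comparable amount.

Finally, $\Delta_*$ increases with $\Delta_\phi$. A regular family with
$\Delta_\phi\le\Delta_\sigma$ and $\Delta_V\ge\Delta_\epsilon$, both up to
$o(\veps^2)$, must therefore saturate \eqref{boundV} at the Ising point. If it
has one relevant singlet, then
\begin{equation}
\Delta_\phi=\Delta_\sigma+o(\veps^2)\,,\qquad
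\Delta_V=\Delta_\epsilon+o(\veps^2)\,,\qquad
\Delta_S=\Delta_\epsilon+o(\veps^2)\,.\label{nogo}
\end{equation}

\subsection{Discussion}
In $d=3.8$ the kink of~\cite{S} lies at $\Delta_\phi\approx0.90045$ and
$\Delta_V\approx1.8710$, where it could not be told apart from the Ising point.
What distinguishes $C_3^b$ is $\Delta_S\approx1.8665$, which amounts to
$\Delta_V-\Delta_S\approx0.11\,\veps^2$. In $d=3$ it has
$\Delta_V>\Delta_\epsilon\approx1.4126$ and $\Delta_S\approx1.329$, so that
$\Delta_V-\Delta_S>0.08$. These two values suggest a splitting of order
$\veps^2$, which a one-loop analysis would miss. Equation \eqref{nogo} excludes
such a splitting. As $\veps\to0$, either these three dimensions of $C_3^b$
agree with those of the decoupled Ising theory through two loops, or $C_3^b$ is
not regular and hence not a perturbative fixed point. Our error terms are not
explicit, so this is a statement about the limit and not about $\veps=0.2$
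itself.

The sum rules also suggest how the Platonic pattern arises. The rest of this
subsection is interpretation, not proof. To leave the kink along the sloped
side of \eqref{wedge} we must keep $D_S=D_Y=0$ to first order and turn on
$D_V$. At leading order in $\veps$ this gives
\begin{equation}
2\Delta_\phi-\Delta_Y=\frac{\Delta_\epsilon-\Delta_S}{N-1}\,,\qquad
\eta=\frac{N-2}{2(N-1)}\,(\Delta_\epsilon-\Delta_S)\,.\label{edge}
\end{equation}
For $N=3$ the singlet moves four times faster than $\mu_V$, so a small error in
locating the kink produces a visible splitting. Inserting the three-dimensional
values $\Delta_\phi=0.518$ and $\Delta_S=1.329$ in the first relation gives
$\Delta_Y\approx0.99$, and~\cite{KS2} indeed finds $\Delta_Y$ very close to
one. The island of~\cite{KS2} was obtained with one relevant scalar in each of
$S$ and $Y$ but any number in $V$, which is the situation along \eqref{edge}.

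For $N=2$ the slope in \eqref{wedge} vanishes and $\omega$ is negative. This
fits the observation in~\cite{S} that the $N=2$ bound is rounded and passes
above the Ising point. Since $\omega$ decreases with $\veps$, the same may
happen for $N=3$ away from four dimensions. A solution with
$\Delta_S<\Delta_\epsilon<\Delta_V$ could then maximize $\Delta_V$ without
being a CFT.

\section{Hypertetrahedral symmetry}\label{tetra}
Under $\cS_{N+1}\times\mathbb{Z}_2$ a symmetric matrix again splits into three
irreducible representations $S$, $V$ and $Y$~\cite{S,RS}, now with
\begin{equation}
d_V=N\,,\qquad d_Y=\tfrac12(N+1)(N-2)\,.
\end{equation}
There are again two totally symmetric invariant tensors of rank four. Nothing
else was used in deriving \eqref{second}--\eqref{spin2}, so these equations
continue to hold. We take $N\ge6$, where both hypertetrahedral fixed points are
real for small $\veps$~\cite{OS}.

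The fixed points are the solutions with $\langle\gamma^2\rangle_R=\mu_R^2$ and
$\mu_V\neq\mu_Y$. Equation \eqref{second} then reads
\begin{equation}
\mu_V+\mu_Y=a\,,\qquad t=\mu_V\mu_Y\,,\qquad
\mu_S(\mu_S-a)=(N-1)t\,.\label{fp}
\end{equation}
At leading order \eqref{fp} and \eqref{linear} have two solutions. With
$M=N^2-5N+8$ they are
\begin{equation}
\begin{aligned}
T^{(1)}_N:&\quad(\mu_S,\mu_V,\mu_Y)=\frac{a}{N+3}\,\big(2(N+1),\,N+1,\,2\big)\,,\\
T^{(2)}_N:&\quad(\mu_S,\mu_V,\mu_Y)=\frac{a}{M}\,
\big((N-1)(N-2),\,(N-2)(N-3),\,2\big)\,.
\end{aligned}
\end{equation}
Equality in \eqref{spin2} gives
\begin{equation}
\gamma_\phi^{(1)}=\frac{(N+1)(N+7)}{108(N+3)^2}\,\veps^2\,,\qquad
\gamma_\phi^{(2)}=\frac{(N-1)(N-2)(N^2-6N+11)}{108M^2}\,\veps^2\,,
\label{gphiT}
\end{equation}
in agreement with~\cite{OS,S}.

Let $\mu_R^*,t^*$ be the solution of \eqref{fp} and \eqref{linear}, with the
error term dropped, that continues $T^{(2)}_N$. At leading order
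\begin{equation}
\begin{gathered}
\alpha\equiv\mu_V^*-\mu_Y^*=\frac{(N-1)(N-4)}{3M}\,\veps\,,\qquad
\beta\equiv2\mu_S^*-a=\frac{N^2-N-4}{3M}\,\veps\,,\\
L\equiv(N-1)^2\alpha-(d_Y-d_V)\beta=\tfrac16N(N-5)\,\veps\,.
\end{gathered}
\end{equation}
Along \eqref{fp} we have $\delta\mu_Y=-\delta\mu_V$ and
$\beta\,\delta\mu_S=-(N-1)\alpha\,\delta\mu_V$. The term proportional to $t$ in
\eqref{linear} therefore shifts $\mu_V$ by $-\frac34N(N-1)\beta t^*/L$. As
$L\neq0$ the continuation exists, and
\begin{equation}
\mu_V^*=\frac{(N-2)(N-3)}{M}\,a
-\frac{(N-1)(N-2)(N-3)(N^2-N-4)}{3(N-5)M^3}\,\veps^2+O(\veps^3)\,.
\label{mustar}
\end{equation}

\section{Bounds in hypertetrahedral theories}\label{tetrabounds}
For an arbitrary regular family let $\delta\mu_R=\mu_R-\mu_R^*$,
$\delta t=t-t^*$ and $D_R=\langle(\gamma-\mu_R^*)^2\rangle_R\ge0$. From
\eqref{second}, up to $o(\veps^3)$,
\begin{equation}
D_S=-\beta\,\delta\mu_S+(N-1)\delta t\,,\qquad
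D_V=-\alpha\,\delta\mu_V-\delta t\,,\qquad
D_Y=\alpha\,\delta\mu_Y-\delta t\,.\label{DsT}
\end{equation}
No smallness of the deviations is assumed here. Solving for $\delta t$,
$\delta\mu_Y$ and $\delta\mu_S$ and substituting in \eqref{linear} we find
\begin{equation}
L\,(\mu_V^*-\mu_V)=(N-1)D_S+K_YD_Y+K_VD_V+o(\veps^3)\,,\label{sosT}
\end{equation}
where
\begin{equation}
K_Y=\frac{d_Y\beta}{\alpha}>0\,,\qquad
K_V=(N-1)^2-K_Y=\frac{N(N^3-12N^2+35N-32)}{2(N-1)(N-4)}+O(\veps)\,.
\end{equation}
More precisely, in \eqref{sosT} the term $(N-1)^2$ in $L$ and $K_V$ is replaced
by $(N-1)^2-\frac34N(N-1)\beta$. This changes no signs at small $\veps$.

The cubic polynomial in $K_V$ equals $-38,-32,-8,40$ for $N=6,7,8,9$, and it
increases thereafter. Hence
\begin{equation}
\Delta_V\le2\Delta_\phi+\mu_V^*+o(\veps^2)\qquad\text{for }N\ge9\,,
\label{boundT}
\end{equation}
with $\mu_V^*$ given by \eqref{mustar}. The fixed point $T^{(2)}_N$ saturates
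this bound. Any family that saturates it has $D_R=o(\veps^3)$, and thus
$\mu_R=\mu_R^*+o(\veps^2)$ in all three sectors. Moreover, \eqref{DsT} and
\eqref{sosT} show that $|X-X^*|\le C\veps(\mu_V^*-\mu_V)+o(\veps^2)$ for some
$C>0$ that depends only on $N$. With \eqref{spin2} this gives
\begin{equation}
\Delta_V\le2\Delta_\phi+\mu_V^*-\frac{12}{C\veps}\,
\max\big(\gamma_\phi^{(2)}-\gamma_\phi,0\big)+o(\veps)\,,
\end{equation}
so $T^{(2)}_N$ lies at a kink. This is the stable fixed point, and it is the one
that Rong and Su identified numerically with the kink at large $N$ in
$d=3$~\cite{RS}.

For $N=6,7,8$ we have $K_V<0$. Let us start at $T^{(2)}_N$, keep one light
scalar in each of $S$ and $Y$, and give the $V$ sector a small variance. The
equations can still be solved since $L\ne0$, and $D_S$ and $D_Y$ are of second
order. Then \eqref{sosT} and \eqref{DsT} give $\delta\mu_V>0$, $\delta t<0$ and
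\begin{equation}
\delta X=(N-1)\Big(\frac a\beta-\frac12\Big)\delta t<0\,,
\end{equation}
because $2a-\beta=(N-4)(N-5)\veps/3M>0$ at leading order. The sum rules thus
allow a larger $\mu_V$ at the same $\Delta_\phi$. They also allow a larger
$\Delta_V$, since the variance can be carried by one operator of small weight
and large $\gamma/\veps$. For these three values of $N$ the fixed point
$T^{(1)}_N$ has smaller $\mu_V$ than $T^{(2)}_N$ and, by \eqref{gphiT}, larger
$\gamma_\phi$. Both fixed points therefore lie strictly below the best bound
that follows from \eqref{sr0}--\eqref{sr2}.

We have not shown that this bound is optimal for $N\le8$. It does reproduce the
pattern seen in~\cite{S}, with a fixed point at a kink for large $N$ only, and
it does so in a range of $N$ where no fixed point has disappeared. The pattern
by itself is therefore not evidence for a non-conformal window.

\section{Conclusion}\label{conc}
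We have obtained analytic bootstrap bounds on $\Delta_V$ through order
$\veps^2$, for hypercubic theories with $N\ge3$ and hypertetrahedral theories
with $N\ge9$. Each has a kink at a known fixed point, and saturation fixes the
average dimension of the light scalars in every sector.

For $C_3^b$ the following possibilities remain:
\begin{enumerate}
\item it is not a CFT,
\item it is a CFT that does not continue along the kink to a regular family
near $d=4$,
\item it continues to a regular family whose $\Delta_\phi$, $\Delta_S$ and
$\Delta_V$ equal those of the decoupled Ising theory through order $\veps^2$.
\end{enumerate}
The agreement with \eqref{edge} leads us to favor the first, but we have not
proved it. A useful test in $d=3$ would be to repeat the analysis of~\cite{KS2}
with a single relevant scalar in each of $S$, $V$ and $Y$. Near four dimensions
this condition removes the direction \eqref{edge}. It would also be interesting
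to know whether the regularity assumption can be dropped.

\appendix
\section{A derivation of the sum rules}
The method is to apply Gauss's law to $\cG$ and $\Box_1\Box_2\cG$ as functions
of $x_3$. The fluxes are fixed by the OPE. The enclosed charge is smaller by a
power of $\veps$, so its leading form, which Liouville's theorem determines,
gives the sum rules at next-to-leading order.

By \eqref{reg} every sequence $\veps\to0$ has a subsequence along which the
rescaled correlators converge with their derivatives. It suffices to prove our
estimates along such subsequences. We use $\nu=\frac12(d-2)$ and
$\hg=\Delta-\ell-2\nu$, so that $\hg=\gamma+2\gamma_\phi$ for scalars.

\subsection{Estimates from positivity}
Let $\tilde\cG=(x_{12}^2x_{34}^2)^{\gamma_\phi}\cG$, which transforms like a
correlator of primaries of dimension $\nu$. Each of $(x_{12}^2)^{\gamma_\phi}$
and $(x_{34}^2)^{\gamma_\phi}$ is $1+O(\veps^2)$ and commutes with two of the
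four Laplacians, so $\tilde\cG$ also obeys \eqref{reg}. The Laplacian maps a
primary of dimension $\nu$ to a primary of dimension $\nu+2$. The estimates for
$\tilde\cG$ are therefore conformally covariant and hold also for $x_4=\infty$.
Reversing the argument, so do those for $\cG$.

The operator $\Box_1\Box_2$ maps the three-point structure with external
dimension $\nu$ to the one with external dimension $\nu+2$. With $\cO$ at
infinity the structure is $|x_{12}|^{\hg}(\zeta\cdot x_{12})^\ell$, where
$\zeta^2=0$, and we read off the coefficient
\begin{equation}
q=\hg(\hg-2)(\hg+2\ell+d-2)(\hg+2\ell+d-4)\,.
\end{equation}
Blocks depend only on differences of external dimensions. Thus $\Box_1\Box_2$
multiplies each block in $\tilde\cG$ by $q/x_{12}^4$, and $\Box_3\Box_4$
multiplies it by $q/x_{34}^4$.

For $x_4=\infty$ let $r=|x_{12}|/|x_{13}|$, and let $\theta$ be the angle
between $x_{12}$ and $x_{13}$. For $r<1$ the blocks have the Gegenbauer
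expansion~\cite{HR}
\begin{equation}
g_{\Delta,\ell}=\sum_{E,J}A_{E,J}\,r^EC_J^{\nu}(\cos\theta)\,,\qquad
E-\Delta=0,1,2,\ldots\,,\qquad A_{E,J}\ge0\,.
\end{equation}
The positivity follows from the recursion relation of~\cite{HR} and the
unitarity bounds, also for non-integer $d$. On each term of $\tilde\cG$ the
operators $\Box_2$ and $\Box_3$ act as $p/x_{12}^2$ and $p/x_{13}^2$, where
$p=(E-J-2\nu)(E+J)$.

Define $w_\cO=\sum_{i,j}\lambda_{ij\cO}^2$ and
$[F]=\sum_\cO\sum_{E,J}w_\cO A_{E,J}\,r^EC_J^\nu(1)\,F$. We evaluate
$\tilde\cG_{ijji}$, $\Box_2\Box_3\tilde\cG_{ijji}$ and
$\Box_1\Box_2\Box_3\Box_4\tilde\cG_{ijji}$ at collinear points and sum over
$i,j$. For every $r<1$ this gives
\begin{equation}
[1]=O(1)\,,\qquad[p^2]=O(\veps^2)\,,\qquad[q^2]=O(\veps^4)\,.\label{pos}
\end{equation}
The Cauchy--Schwarz inequality then gives
\begin{equation}
[|p|]=O(\veps)\,,\qquad[|q|]=O(\veps^2)\,,\qquad[|pq|]=O(\veps^3)\,.\label{CS}
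\end{equation}
For light scalars $|q|$ is bounded below by a constant times
$|\hg(\hg-\veps)|$, so \eqref{pos} implies
\begin{equation}
\sum_{\text{light}}w_\cO|\gamma|^n=O(\veps^n)\,,\qquad n\le4\,.\label{mom}
\end{equation}
For scalars with $\nu\le\Delta\le\frac32$, $|q|$ is bounded away from zero.
Their blocks contribute $O(\veps^4)$, together with derivatives, at any fixed
$0<r<1$. Below we always send $\veps\to0$ before taking any OPE limit, so we
separate these blocks and do not display them.

All other terms have $E\ge\frac52$, except for the identity and the leading
terms of the light blocks. Let $\mathcal D$ be one of $1$, $\Box_2$, $\Box_3$,
$\Box_2\Box_3$, $\Box_1\Box_2$, $\Box_1\Box_2\Box_3$. Suppose it contains $n$
Laplacians, of which $n'$ act on $x_1$ or $x_2$. Then for $r\le\frac12$
\begin{equation}
\mathcal D\cG=(\text{identity})+(\text{leading powers of light blocks})
+O\bigg(\frac{\veps^n\,r^{5/2}}
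{|x_{12}|^{2\Delta_\phi+2n'}|x_{13}|^{2(n-n')}}\bigg)\,.\label{rem}
\end{equation}
To see this, write $\cG=|x_{12}|^{-2\gamma_\phi}\tilde\cG$. The term in which
$\mathcal D$ acts only on $\tilde\cG$ is bounded by \eqref{pos} or \eqref{CS}.
The other terms carry a factor $\gamma_\phi=O(\veps^2)$ and retain $\Box_3$ if
it is present. Their remaining derivatives produce polynomials in $E$, which
are absorbed by using \eqref{pos} and \eqref{CS} at $r=\frac34$. For the same
reason \eqref{rem} may be differentiated.

Now set $x_1=0$, $x_2=e$ with $|e|=1$, $x_3=x$ and $x_4=\infty$, and define
$\Phi_0(x)=\cG$ and $\Phi_2(x)=\Box_1\Box_2\cG$. Let $\Sigma_s$, $\Sigma_t$ and
$\Sigma_u$ denote sums over light scalars with weights
$\lambda_{ij\cO}\lambda_{kl\cO}$, $\lambda_{ik\cO}\lambda_{jl\cO}$ and
$\lambda_{il\cO}\lambda_{jk\cO}$, and let
\begin{equation}
\kappa=\gamma(\gamma-2)(\gamma+d-2)\Delta\,.
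\end{equation}
The leading power of a light block in $\cG$ is
$|x_{12}|^\gamma|x_{13}|^{-\Delta}$. For large $|x|$, \eqref{rem} gives
\begin{equation}
\begin{aligned}
\Phi_0&=\delta_{ij}\delta_{kl}+\Sigma_s\,|x|^{-\Delta}+O(|x|^{-5/2})\,,\\
\Phi_2&=\text{const}+\Sigma_s\,\frac{\kappa(\gamma-\veps)}{\Delta}\,
|x|^{-\Delta}+O(\veps^2|x|^{-5/2})\,,
\end{aligned}\label{large}
\end{equation}
where the constant is $32\gamma_\phi\delta_{ij}\delta_{kl}+O(\veps^3)$. For
small $|x|$ we use crossing symmetry to apply \eqref{rem} to the pair
$x_1,x_3$, labelled so that a single Laplacian acts on its second member.
Since $2\Delta_\phi<2$ and $\gamma>-\frac12$,
\begin{equation}
\begin{aligned}
\Phi_0&=\delta_{ik}\delta_{jl}\,|x|^{-2\Delta_\phi}+O(|x|^{-1/2})\,,\\
\Phi_2&=\Sigma_t\,\frac{\kappa\hg}{\gamma-2}\,|x|^{\gamma-2}
+O(\veps^2|x|^{-3/2})\,.
\end{aligned}\label{small}
\end{equation}
The same holds near $x=e$ with $i\leftrightarrow j$. By \eqref{rem} and
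\eqref{mom}, the Laplacian of each remainder in \eqref{large} and \eqref{small}
obeys the same estimate multiplied by $\veps/|x|^2$.

\subsection{The charge densities}
Consider the four-dimensional functions
\begin{equation}
F_1=\lim\veps^{-1}\Box_3\cG\,,\qquad
F_3=\lim\veps^{-3}\Box_1\Box_2\Box_3\cG\,.
\end{equation}
By \eqref{reg} both are harmonic in $x_4$ away from $x_1,x_2,x_3$.

Replacing $\cG$ by $\tilde\cG$ does not change $F_1$. It is therefore
conformally covariant, $F_1=f_1(u,v)/x_{13}^2x_{23}^2x_{34}^2$, and it decays
as $x_4\to\infty$. In our frame $u=1/x^2$ and $u/v=1/(x-e)^2$, so the limits
$x_4\to x_3,x_2,x_1$ correspond to $x\to\infty,0,e$. Let
$b=\Sigma_s\,\Delta\hg$. If we subtract the constant $\lim b/\veps$ from $f_1$,
\eqref{large} and \eqref{small} show that what remains of $F_1$ is
$O(|x_{a4}|^{-3/2})$ near each $x_a$. Such singularities of a harmonic function
in four dimensions are removable, and the remainder vanishes by Liouville's
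theorem. Hence
\begin{equation}
\Box\Phi_0=\frac{b}{x^2(x-e)^2}+o(\veps)\,.\label{rho0}
\end{equation}

Replacing $\cG$ by $\tilde\cG$ changes $F_3$ by a multiple of
$\Box_1\Box_2(F_1\log x_{12}^2)$. This vanishes, because
\begin{equation}
\Box_1\frac{\log x_{12}^2}{x_{13}^2x_{23}^2}
=\frac{4}{x_{13}^4}\Big(\frac1{x_{12}^2}-\frac1{x_{23}^2}\Big)
\end{equation}
is harmonic in $x_2$. Thus $F_3=f_3(u,v)/x_{12}^4x_{13}^2x_{23}^2x_{34}^2$ is
covariant as well. The choices $f_3=1,u,u/v$ give harmonic functions of $x_4$,
proportional to $1/x_{34}^2$, $1/x_{24}^2$, $1/x_{14}^2$. We subtract them with
the coefficients dictated by \eqref{large} and \eqref{small}, and the same
argument gives
\begin{equation}
\Box\Phi_2=\frac{1}{x^2(x-e)^2}\Big(c_s+\frac{c_t}{x^2}
+\frac{c_u}{(x-e)^2}\Big)+o(\veps^3)\,,\qquad
c_{s,t,u}=\Sigma_{s,t,u}\,\kappa\hg(\gamma-\veps)\,.\label{rho2}
\end{equation}
Equations \eqref{rho0} and \eqref{rho2} hold uniformly on compact sets that
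avoid $0$ and $e$.

\subsection{Gauss's law}
We integrate over the region $|x|>\delta$, $|x-e|>\delta$, $|x|<1/\delta$, and
divide by the area of the unit sphere.\footnote{All functions are axially
symmetric. For non-integer $d$ Gauss's law is the divergence theorem in a
half-plane with weight $y^{d-2}$, where $y$ is the distance from the axis.} In
four dimensions the average of $1/(x-e)^2$ over the sphere $|x|=\rho$ is
$1/\max(1,\rho^2)$. The functions multiplying $b$, $c_s$, $c_t$ and $c_u$
therefore all integrate to
\begin{equation}
\log(1/\delta)+\tfrac12+O(\delta)\,.\label{int}
\end{equation}

At fixed $\veps$, the flux of a remainder in \eqref{large} or \eqref{small}
tends to zero as its sphere goes to infinity or shrinks to a point. Its flux at
finite $\delta$ is then given by an integral of its Laplacian, and is
$O(\veps\,\delta^{1/4})$ for $\Phi_0$ and $O(\veps^3\delta^{1/4})$ for
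$\Phi_2$. The explicit terms give the total outward fluxes
\begin{equation}
\begin{aligned}
\Phi_0:&\quad-\Sigma_s\,\Delta\,\delta^{\hg}
+2\Delta_\phi(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})\,
\delta^{-2\gamma_\phi}\,,\\
\Phi_2:&\quad-\Sigma_s\,\kappa(\gamma-\veps)\,\delta^{\hg}
-(\Sigma_t+\Sigma_u)\,\kappa\hg\,\delta^{\gamma-\veps}\,.
\end{aligned}
\end{equation}
We expand the powers of $\delta$ to first order in their exponents. By
\eqref{mom} the errors are $O(\veps^2)$ and $O(\veps^4)$, respectively. The
logarithms are $b\log(1/\delta)$ and $(c_s+c_t+c_u)\log(1/\delta)$, and they
cancel against \eqref{int}. Sending first $\veps\to0$ and then $\delta\to0$ we
obtain
\begin{align}
\Sigma_s\,\Delta(1+\tfrac12\hg)&=2\Delta_\phi
(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})+o(\veps)\,,\label{G0}\\
\Sigma_s\,\kappa(\veps-\gamma)(1+\tfrac12\hg)&=(\Sigma_t+\Sigma_u)\,
\kappa\hg\,\big(1+\tfrac12(\gamma-\veps)\big)+o(\veps^3)\,.\label{G2}
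\end{align}

Since $\Delta(1+\frac12\hg)=2\Delta_\phi(1+\gamma)+O(\gamma^2+\veps^2)$,
equation \eqref{G0} is \eqref{sr0}. In \eqref{G2} we insert
\begin{equation}
\kappa=-8(1-\veps)\,\gamma\,\big(1+\tfrac12\gamma+O(\gamma^2+\veps^2)\big)
\end{equation}
and use \eqref{mom}, which gives
\begin{equation}
\veps\,m^{(1)}_{ij,kl}-m^{(2)}_{ij,kl}=(1-\tfrac12\veps)
\big(m^{(2)}_{ik,jl}+m^{(2)}_{il,jk}\big)
+2\gamma_\phi\big(m^{(1)}_{ik,jl}+m^{(1)}_{il,jk}\big)+o(\veps^3)\,.
\end{equation}
The leading order of this equation shows that $m^{(1)}$ is totally symmetric up
to $O(\veps^2)$. The term with $\gamma_\phi$ is then
$4\gamma_\phi m^{(1)}_{ij,kl}+O(\veps^4)$. As
$\veps-4\gamma_\phi=d-4\Delta_\phi$, this proves \eqref{sr1}.

\subsection{The spin-two inequality}
The limits of $\Phi_0$ and $\Phi_2/\veps^2$ are harmonic in $x$, so they are
fixed by \eqref{large} and \eqref{small}. The first is the free correlator, and
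the second is given by
\begin{equation}
\Phi_2=32\gamma_\phi\,\delta_{ij}\delta_{kl}+8m^{(2)}_{ik,jl}\,u
+8m^{(2)}_{il,jk}\,\frac uv+o(\veps^2)\,.
\end{equation}
To get $\Box_1\Box_2\tilde\cG$ we add
$\gamma_\phi\Box_1\Box_2(\cG\log x_{12}^2)$, evaluated on the free correlator.
At $|x_{12}|=1$ the operator $\Box_1\Box_2$ maps $\log x_{12}^2$ times
$1/x_{12}^2$, $1/x_{13}^2$, $1/x_{23}^2$ to $-32$, $16u(1+u-v)$,
$16u(u+v-1)/v^2$, respectively. We contract with $\delta_{ij}\delta_{kl}/N$ and
write $\mathcal X=\frac1N\sum_{i,k}m^{(2)}_{ik,ik}$. The result is
\begin{equation}
\frac1N\sum_\cO\Big(\sum_i\lambda_{ii\cO}\Big)^2q\,g_{\Delta,\ell}
=8\mathcal X\Big(u+\frac uv\Big)
+16\gamma_\phi\,u\Big(1+u-v+\frac{u+v-1}{v^2}\Big)+o(\veps^2)\,.\label{QG}
\end{equation}

Divide by $\veps^2$ and take the limit. By \eqref{CS} the sum on the left is
absolutely bounded for every $r<1$, so its tail at large $\Delta$ is uniformly
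small. By \eqref{pos} the operators with $|q|$ bounded away from zero drop out.
The limit is thus a sum of four-dimensional blocks of twist two and four. The
unitarity bound $\hg\ge0$ implies $q\le0$ for spin two near twist two, so the
coefficient of $g_{4,2}$ is not positive.

At order $\bar z$ only twist two contributes. The blocks with $\ell=0$ and
$\ell=2$ reduce to $-\bar z\log(1-z)$ and to a positive multiple of
$\bar z(z^3+\cdots)$, while higher even spins start at $z^5$. The right-hand
side of \eqref{QG} reduces to $\bar z$ times
\begin{equation}
8\mathcal X(2z+z^2+z^3)-32\gamma_\phi z^3+\cdots
=-16\mathcal X\log(1-z)+\tfrac83(\mathcal X-12\gamma_\phi)\,z^3+\cdots\,.
\end{equation}
Hence $\mathcal X\le12\gamma_\phi+o(\veps^2)$, which is \eqref{sr2}.

\end{document}
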